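\documentclass[a4paper]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
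\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bD}{\mathbf{D}}

\title[Hilbert schemes of non-rational surface singularities]{Euler characteristics of Hilbert schemes of non-rational surface singularities via blowing up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C05; Secondary 14J17, 11F37, 05A17}
\keywords{Hilbert scheme, Brieskorn singularity, simple elliptic singularity, S-duality, generating series}

\begin{document}

\begin{abstract}
We compute the generating series of Euler characteristics of Hilbert schemes of points for a class of hypersurface singularities of unbounded geometric genus, containing all Brieskorn singularities with pairwise coprime exponents, and prove that these series are modular of weight $-1/2$. This takes the S-duality results of Toda, of Gyenge, N\'emethi and Szendr\H{o}i, and of Nakajima beyond the simple singularities. More generally, we enumerate the invariant ideals on any cyclic cover of the plane in terms of the resolution graph of the branch curve. For the simple elliptic singularities of type $\widetilde E_7$ we obtain a closed formula which is not modular. Thus the modularity expected by Toda fails for normal hypersurface singularities in general.
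\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hilbert schemes of points on a complex surface $Y$ are the simplest moduli spaces of torsion-free sheaves on $Y$. If $Y$ is smooth, G\"ottsche's formula \cite{Got} identifies the generating series of their Euler characteristics, up to a power of $q$, with the modular form $\eta^{-\chi(Y)}$. This is the rank one case of the S-duality conjecture of Vafa and Witten \cite{VW}.

If $Y$ has isolated singularities, each singular germ $(X,o)$ contributes a factor
$$Z_X(q)=\sum_{n\geq 0}\chi\big(\Hilb^n_o(X)\big)q^n,$$
where $\Hilb^n_o(X)$ parametrises subschemes of length $n$ supported at $o$. On the basis of the threefold version of S-duality, which concerns sheaves supported on possibly singular divisors, Toda \cite[Section 1.1]{TodaA} expected modularity to persist for singular surfaces. He proved this in type $A$; see also \cite{DS}. Gyenge, N\'emethi and Szendr\H{o}i conjectured a formula for all simple singularities \cite{GNS1} and proved it in type $D$ \cite{GNS2}, and Nakajima \cite{Nak} proved it in all types. At the end of \cite[Section 3]{GNS1} it is asked whether there are good formulas for other two-dimensional hypersurface singularities, and whether the local factors have a topological description, as they do for plane curves \cite{OS,Mau}. The cyclic quotient singularities of type $(p,1)$ are treated in \cite{Gye}, but to our knowledge $Z_X$ has not been determined for any normal singularity which is not rational.

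In this paper, we study these questions for the cyclic covers
\begin{equation}\label{eq:cover}
X=\{z^c=g(x,y)\}\subset\C^3,
\end{equation}
where $c\geq 2$ and $g$ is a reduced polynomial vanishing at the origin. Let $\mu$ be the Milnor number of $X$ at the origin. Our first result confirms Toda's expectation for a large class of such covers.

\begin{theorem}[{Corollary~\ref{cor:wh}}]\label{thm:intro1}
Suppose that $g$ is homogeneous for some positive integer weights, of degree coprime to $c$. Then $q^{-(\mu+1)/24}Z_X(q)$ is a weakly holomorphic modular form of weight $-1/2$ for a congruence subgroup. In particular, this holds for $x^a+y^b+z^c=0$ whenever $\gcd(ab,c)=1$.
\end{theorem}

These singularities have arbitrarily large multiplicity and geometric genus. They include the weighted homogeneous forms of Arnold's singularities $E_{12}$, $E_{13}$, $E_{14}$, $Z_{11}$, $Z_{12}$, $W_{12}$, $Q_{10}$, $Q_{12}$ and $U_{12}$.

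Theorem~\ref{thm:intro1} comes from a formula which needs no homogeneity. Let $Z_X^{\rm inv}(q)$ be the generating series of Euler characteristics of the fixed loci of the deck group $\mu_c$ on $\Hilb^n_o(X)$. Under the hypothesis of Theorem~\ref{thm:intro1}, we have $Z_X^{\rm inv}=Z_X$.

\begin{theorem}[{Theorems~\ref{thm:graph} and~\ref{thm:modular}}]\label{thm:intro2}
Let $X$ be any cover \eqref{eq:cover}, and take an embedded resolution of the germ $\{g=0\}$ by $n\geq 1$ point blow-ups. Then
$$q^{-(\mu+1)/24}Z_X^{\rm inv}(q)=\Big(\frac{\eta^c}{\theta_0}\Big)^{n}\sum_{(\ba_E)}\ \prod_{E\cap E'\neq\emptyset}\ch_{\ba_E,\ba_{E'}}\prod_{E\ {\rm exceptional}}(\ch_{\ba_E,0})^{2-\val(E)},$$
and this is a weakly holomorphic modular form of weight $-1/2$. Here the sum runs over an explicit finite set of labellings of the resolution graph, the first product runs over its edges, $\theta_0$ is the theta series of the root lattice $A_{c-1}$, and the $\ch_{\ba,\bb}$ are the theta quotients of Definition~\ref{def:ch}. In particular, $Z_X^{\rm inv}$ depends only on $c$ and the embedded link of $g$.
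\end{theorem}

The coprimality hypothesis in Theorem~\ref{thm:intro1} cannot be dropped. We show this by computing $Z_X$ for the simple elliptic singularities of type $\widetilde E_7$.

\begin{theorem}[{Theorem~\ref{thm:E7} and Corollary~\ref{cor:notmodular}}]\label{thm:intro3}
Let $X=\{z^2=g(x,y)\}$, where $g$ is a binary quartic form with distinct roots. Then
$$Z_X(q)=\prod_{n\geq 1}\frac{1}{(1-q^{2n})(1-q^{4n})^2}\cdot\Bigg(1+\sum_{k\geq 1\ {\rm odd}}\frac{q^k}{(1-q^k)^2}\Bigg).$$
No multiple of this series by a power of $q$ is a meromorphic modular form of any weight.
\end{theorem}

Toda's expectation is therefore false in general, already for normal double points. We do not determine the full class of singularities for which it holds.

Our method is to view ideals of $X$ as modules on the plane that are stable under the endomorphism $z$, and to blow up the plane. The required blow-up formula, Theorem~\ref{thm:blowup}, is a local and equivariant form of a theorem of Toda \cite{TodaFlop}, which is in turn an analogue of the formulas of Yoshioka \cite{Yos} and Li--Qin \cite{LQ}. We prove it directly by comparing the Grassmannian fibres of two forgetful maps, adapting the wall-crossing of Nakajima and Yoshioka \cite{NY}. Induction along an embedded resolution by means of such a formula is the strategy of Maulik's proof \cite{Mau} of the Oblomkov--Shende conjecture. In our setting, the induction ends with the cylindric partitions of Burge \cite{Bur} and Gessel--Krattenthaler \cite{GK}.

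The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and treats normal crossings. In Section~\ref{sec:blowup} we prove the blow-up formula, deduce Theorems~\ref{thm:intro1} and~\ref{thm:intro2}, and find the growth rate of $Z_X$ for Brieskorn singularities. Section~\ref{sec:E7} contains the proof of Theorem~\ref{thm:intro3}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Euler characteristics and modular forms}\label{subsec:euler}

We write $\chi$ for the Euler characteristic of constructible sets over $\C$. If the level sets of a function $w$ on a set $\mathcal M$ are constructible, we put $\int_{\mathcal M}q^w=\sum_n\chi(w^{-1}(n))q^n$. Such integrals can be computed fibrewise along constructible maps, and are unchanged on passing to the fixed locus of a torus action. The maps used below are built from sums, images, double duals and direct images of sheaves. These operations commute with base change after stratifying the base, so the maps are constructible.

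Suppose that a point of $\mathcal M$ consists of one local object at each point $P$ of a curve $C$, trivial for almost all $P$, and that $w$ is additive. Let $f_P$ be the series of local objects at $P$, and suppose that $f_P=f\in 1+q\Z[[q]]$ outside a finite set $\Sigma$. The usual stratification by support shows that $\int_{\mathcal M}q^w$ equals
\begin{equation}\label{eq:eulerproduct}
\prod_{P\in C}f_P^{\,d\chi}:=f^{\chi(C\setminus\Sigma)}\prod_{P\in\Sigma}f_P.
\end{equation}
If $f_P$ is only generically constant modulo each power of $q$, the formula is read modulo each power of $q$.

Let $(q)_n=\prod_{k=1}^n(1-q^k)$, so that $(q^r)_\infty=\prod_{k\geq1}(1-q^{rk})$. Let $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane $\HH$, and $\eta=q^{1/24}(q)_\infty$. We call a holomorphic function $F$ on $\HH$ a \emph{weakly holomorphic modular form of weight $w\in\frac12\Z$} if $\eta^{-2w}F$ is invariant under a congruence subgroup and meromorphic at the cusps. The theta series of a rational coset of a positive definite rational lattice of rank $r$ is such a form, of weight $r/2$ \cite[Chapter 13]{Kac}.

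For vectors in $\R^c$, the symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote the standard norm and inner product of their orthogonal projections to the hyperplane of coordinate sum zero. For $\kappa\in\Z$, put
$$\theta_\kappa=\sum_{k\in\Z^c,\ k_1+\dots+k_c=\kappa}q^{\|k\|^2/2}.$$

\begin{lemma}\label{lem:theta}
The functions $\theta_\kappa$ have no common zero on $\HH$.
\end{lemma}
\begin{proof}
We have $\sum_\kappa q^{\kappa^2/2c}\theta_\kappa t^\kappa=\big(\sum_{k\in\Z}q^{k^2/2}t^k\big)^c$. For fixed $\tau$, the right-hand side is a nonzero function of $t\in\C^\times$.
\end{proof}

\subsection{Higgs modules}

Let $o$ be a point of a smooth surface $S$, with local ring $(R,\fm)$, and let $\ell$ denote length. A \emph{Higgs module} $(V,\phi)$ is a free $R$-module $V$ of rank $c$ with an endomorphism $\phi$. We allow $V$ to be graded by a finite cyclic group, with $R$ in degree $0$ and $\phi$ of degree $1$. In that case all submodules and subsheaves are required to be graded. Put
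$$Z(V,\phi)=\int_M q^{\ell(V/M)},$$
where $M$ runs over the submodules of finite colength with $\phi M\subseteq M$. This series depends only on the completion of $(V,\phi)$.

For a submodule $K\subseteq V$ of finite colength, let $b(K)=\dim K/\fm K$ and $K^+=\{v\in V\mid \fm v\subseteq K\}$.

\begin{lemma}\label{lem:betti}
With $b=b(K)$, we have $\dim K^+/K=b-c$ and $\ell(V/K)\geq b(b-c)/2c$.
\end{lemma}
\begin{proof}
We may ignore the grading. The minimal resolution of $K$ has the form $0\to R^{b-c}\to R^b\to K\to 0$. By the Koszul complex, $K^+/K\cong{\rm Tor}_2(V/K,\C)\cong{\rm Tor}_1(K,\C)$. This proves the first claim.

In the punctual Quot scheme of length $\ell(V/K)$, the locus of submodules with at least $b$ generators is closed, nonempty and invariant under $(\C^\times)^{2+c}$. It therefore contains a direct sum of monomial ideals, with numbers of generators $b_i$ satisfying $\sum b_i\geq b\geq c$. A monomial ideal with $b_i$ generators has colength at least $\binom{b_i}{2}$, so the second claim follows by convexity.
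\end{proof}

Let $\bD=(D_1,\dots,D_c)$ be a tuple of effective divisors on $S$, indexed modulo $c$, with local equations $g_i$. It defines the $\Z/c$-graded Higgs module
$$V=\bigoplus_{i} Re_i,\qquad \deg e_i=i,\qquad \phi(e_i)=g_ie_{i+1}.$$
We denote its series by $Z(\bD,o)$. It enumerates tuples of ideals $I_i\subseteq R$ of finite colength with $g_iI_i\subseteq I_{i+1}$ for all $i$. Taking $V=\cO_{X,o}$ and $\phi=z$ for a cover \eqref{eq:cover}, we get
\begin{equation}\label{eq:inv}
Z_X^{\rm inv}=Z(\bD_g,o),\qquad \bD_g=(0,\dots,0,{\rm div}(g)).
\end{equation}

\subsection{Normal crossings and paths on a cylinder}\label{subsec:paths}

\begin{definition}\label{def:ch}
For $\ba,\bb\in\N^c$, let $p=c+\sum a_i$ and $p'=c+\sum b_i$. Choose $\lambda,\nu\in\Z^c$ with $\lambda_i-\lambda_{i+1}=a_i+1$ and $\nu_i-\nu_{i+1}=b_i+1$ for $1\leq i<c$. We define
$$\ch_{\ba,\bb}=\frac1{\eta^{c}}\sum_{\sigma\in S_c}\ \sum_{k\in\Z^c,\ \sum k_i=0}\sgn(\sigma)\,q^{\|p'\lambda-p\,\sigma\nu+pp'k\|^2/2pp'}.$$
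\end{definition}

This is a weakly holomorphic modular form of weight $-1/2$. For coprime $p,p'$, the function $\eta\ch_{\ba,\bb}$ is a character of a $\mathcal W_c$ minimal model \cite{FFJMM}, but we do not assume coprimality. For $\bb=0$, Macdonald's identity shows that $\ch_{\ba,0}$ is a power of $q$ times
\begin{equation}\label{eq:macdonald}
\frac{(q^p)_\infty^{c-1}}{(q)_\infty^c}\prod_{1\leq i<j\leq c}\ \prod_{n\geq0}\big(1-q^{pn+\lambda_i-\lambda_j}\big)\big(1-q^{p(n+1)-\lambda_i+\lambda_j}\big);
\end{equation}
see \cite{Bor} and \cite[Section 2]{FW}. In particular, $\ch_{\ba,0}$ has no zero on $\HH$.

By a \emph{path} we mean a bi-infinite path in $\Z^2$ with unit steps to the south and east, which begins on a vertical line with abscissa $\alpha$ and ends on a horizontal line with ordinate $\beta$. Its \emph{apex} is $(\alpha,\beta)$. We label unit cells by their lower left corners. The cells above a path $\gamma$ form a translate by $(\alpha,\beta)$ of a monomial ideal, whose colength we call the \emph{size} $|\gamma|$. The paths with a given apex have generating series $1/(q)_\infty$.

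\begin{lemma}\label{lem:swap}
If two paths pass through a common vertex, then exchanging their tails at this vertex preserves the sum of their quantities $|\gamma|-\alpha\beta$.
\end{lemma}
\begin{proof}
For $T\gg0$, the part of $(-\infty,T]^2$ above $\gamma$ has area $(T-\alpha)(T-\beta)-|\gamma|$. This area is a sum of contributions of the east steps, so its total over the two paths is preserved. So are the totals of $\alpha$ and of $\beta$.
\end{proof}

The next result is a case of the enumeration of cylindric partitions in \cite{Bur,GK}. We recall the proof, as a variant of it is needed in Section~\ref{sec:E7}.

\begin{proposition}\label{prop:nc}
Suppose that $D_i={\rm div}(u^{a_i}v^{b_i})$ in formal coordinates $u,v$ at $o$. Then
$$q^{\|p'\lambda-p\nu\|^2/2pp'-c/24}\,Z(\bD,o)=\ch_{\ba,\bb}.$$
\end{proposition}
\begin{proof}
By torus localisation we need only count monomial ideals. Extend $\lambda,\nu$ to all $i\in\Z$ by $\lambda_{i+c}=\lambda_i-p$ and $\nu_{i+c}=\nu_i-p'$. Represent $I_i$ by a path $\gamma_i$ with apex $(\lambda_i,\nu_i)$, so that $\gamma_{i+c}=\gamma_i-(p,p')$. The condition $u^{a_i}v^{b_i}I_i\subseteq I_{i+1}$ says that $\gamma_i-(1,1)$ lies weakly above $\gamma_{i+1}$. Equivalently, $\gamma_i$ and $\gamma_{i+1}$ are disjoint.

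Now consider all periodic families in which, for $1\leq i\leq c$, the path $\gamma_i$ has apex $(\lambda_i,\nu_{\sigma(i)+ck_i})$, where $\sigma\in S_c$ and $\sum k_i=0$. Give such a family the sign $\sgn(\sigma)$, and let its weight be the sum over $\gamma_1,\dots,\gamma_c$ of
$$|\gamma|+\frac{(p'\alpha-p\beta)^2}{2pp'}=|\gamma|-\alpha\beta+\frac{p'\alpha^2}{2p}+\frac{p\beta^2}{2p'}.$$
This weight is invariant under translating a path by $(p,p')$ and, by Lemma~\ref{lem:swap}, under exchanging tails.

View the family as $c$ paths on the cylinder $\Z^2/\Z(p,p')$. The function $h(s,t)=p's-pt$ on the cylinder increases strictly along each path, and the paths are disjoint for $h\ll0$. If they meet, choose a meeting vertex with least $h$, breaking ties by a fixed ordering of the vertices. Exactly two paths pass through this vertex, because it has only two incoming edges. Exchanging their tails is a sign-reversing, weight-preserving involution. The remaining families are disjoint. Their paths keep their order, which forces $\sigma={\rm id}$ and $k=0$.

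Finally, the coordinate sum of $(p'\lambda_i-p\nu_{\sigma(i)+ck_i})_i$ does not depend on $(\sigma,k)$. We may therefore replace the sum of squares by $\|\cdot\|^2$ on both sides of the resulting identity.
\end{proof}

\section{The blow-up formula and its applications}\label{sec:blowup}

\subsection{Pairs of submodules}

Fix a Higgs module $(V,\phi)$. A \emph{pair} $(M,N)$ consists of submodules of $V$ of finite colength with $\fm M\subseteq N\subseteq M$. It is \emph{admissible} if $\phi N\subseteq M$. Put
$$H(q,t)=\int_{(M,N)\ {\rm admissible}}q^{\ell(V/M)}t^{\ell(M/N)}.$$

\begin{proposition}\label{prop:pairs}
We have $H(q,t)=Z(V,\phi)\prod_{k\geq0}(1+q^kt)^c$.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the set of submodules $K$ of finite colength with $\fm\phi K\subseteq K$. Both members of an admissible pair lie in $\mathcal K$. For $K\in\mathcal K$, let $b=b(K)$, and let $r$ be the rank of the induced map
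$$\bar\phi\colon K/\fm K\to K^+/K.$$
The admissible pairs with $M=K$ correspond to the subspaces of $\ker\bar\phi$, which has dimension $b-r$. Those with $N=K$ correspond to the subspaces of ${\rm coker}\,\bar\phi$, which has dimension $b-c-r$ by Lemma~\ref{lem:betti}. The graded subspaces of a graded vector space of dimension $e$, counted by dimension or by codimension, have series $(1+t)^e$. Integrating along the two forgetful maps therefore gives
\begin{align*}
H(q,t)&=\int_{\mathcal K}q^{\ell(V/K)}\,t^r(1+t)^{b-r},\\
H(q,qt)&=\int_{\mathcal K}q^{\ell(V/K)}\,t^r(1+t)^{b-c-r}.
\end{align*}
Hence $H(q,t)=(1+t)^cH(q,qt)$. The claim follows by iteration, since $H(q,0)=Z(V,\phi)$.
\end{proof}

The \emph{type} of a pair is $(n,\Delta)$, where
$$n=\ell(M/N),\qquad \Delta=\ell(V/M)-\frac{n(n-c)}{2c}.$$
For $n\geq c$, Lemma~\ref{lem:betti} gives $\Delta\geq0$.

\begin{lemma}\label{lem:stable}
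Suppose that $n\geq c$ and $2n+1-c>2c\Delta$. Then every pair of type $(n,\Delta)$ satisfies $N=\fm M$ and $M=N^+$. The map $(M,N)\mapsto(N,\fm N)$ is a bijection from pairs of type $(n,\Delta)$ to pairs of type $(n+c,\Delta)$, and it matches the admissible pairs on the two sides.
\end{lemma}
\begin{proof}
If $N\neq\fm M$, then $b(M)\geq n+1$. If $M\neq N^+$, then $b(N^+)\geq\ell(N^+/N)\geq n+1$. In either case Lemma~\ref{lem:betti} gives $\ell(V/M)\geq(n+1)(n+1-c)/2c$, contrary to the assumption on $\Delta$.

It follows that $b(N)=\ell(N^+/N)+c=n+c$, so $(N,\fm N)$ has type $(n+c,\Delta)$. The first assertion also applies to type $(n+c,\Delta)$, and shows that $(M',N')\mapsto((M')^+,M')$ is an inverse. Finally, $\phi N\subseteq M=N^+$ is equivalent to $\phi\,\fm N\subseteq N$.
\end{proof}

\subsection{Proof of the blow-up formula}

Let $\pi\colon\hat S\to\Spec R$ be the blow-up of $o$, with exceptional curve $C$. A \emph{lattice} is a coherent subsheaf $F$ of $\pi^*V(*C)=\bigcup_k\pi^*V(kC)$ which agrees with $\pi^*V$ away from $C$. Put $\hat\phi=u\phi$, where $u$ is a local equation of $C$. We call $F$ \emph{admissible} if it is stable under $\hat\phi$, that is, if $\phi F(-C)\subseteq F$.

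Define $\kappa(F)$ by $\det F=\cO(-\kappa(F)C)$, and put $M_k=H^0(F(-kC))\subseteq V$. For $k\gg0$, Serre vanishing gives
$$\ell(M_k/M_{k+1})=\chi\big(C,F(-kC)|_C\big)=c(k+1)+\kappa(F).$$
Consequently the invariant $\Delta$ of the pair $(M_k,M_{k+1})$ is independent of $k\gg0$; we denote it by $\Delta(F)$. If $F\subseteq W$ are lattices with $W/F$ of finite length, then
\begin{equation}\label{eq:delta}
\Delta(F)=\Delta(W)+\ell(W/F).
\end{equation}
If $(e_i)$ is a basis of $V$ and $k\in\Z^c$, the formula $\ell(R/\fm^j)=\binom{j+1}{2}$ gives
\begin{equation}\label{eq:split}
\kappa(W)=\sum k_i,\quad \Delta(W)=\tfrac12\|k\|^2\qquad\text{for}\quad W=\bigoplus_i\cO(-k_iC)e_i.
\end{equation}

\begin{theorem}\label{thm:blowup}
For every $\kappa\in\Z$,
$$\frac{\theta_\kappa}{(q)_\infty^c}\,Z(V,\phi)=\int_W q^{\Delta(W)}\prod_{P\in C}Z(W_P,\hat\phi)^{d\chi},$$
where $W$ runs over the locally free admissible lattices with $\kappa(W)=\kappa$.
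\end{theorem}
\begin{proof}
We have $\hat S=\Proj\bigoplus_k\fm^k$, with $\cO(1)=\cO(-C)$. By Serre's correspondence, $F\mapsto(M_k)_{k\gg0}$ identifies lattices with tails of sequences of submodules of $V$ of finite colength satisfying $M_{k+1}=\fm M_k$. The lattice $F$ is admissible if and only if $\phi M_{k+1}\subseteq M_k$ for $k\gg0$.

Fix $\Delta$, and take $k$ so large that $n=c(k+1)+\kappa$ satisfies the hypothesis of Lemma~\ref{lem:stable}. By that lemma, $(M,N)\mapsto M\cdot\cO_{\hat S}(kC)$ is a bijection from admissible pairs of type $(n,\Delta)$ to admissible lattices with invariants $(\kappa,\Delta)$. In particular, these lattices are parametrised by a variety. Letting $n\to\infty$ in the class of $\kappa$ modulo $c$, we obtain
$$\int_{F\ {\rm admissible},\ \kappa(F)=\kappa}q^{\Delta(F)}=\lim_{n}\ q^{-n(n-c)/2c}\,[t^n]H(q,t).$$
By Proposition~\ref{prop:pairs} and Euler's identity $\prod_{k\geq0}(1+q^kt)=\sum_jq^{j(j-1)/2}t^j/(q)_j$, the right-hand side is
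$$Z(V,\phi)\,\lim_n\sum_{j\in\N^c,\ \sum j_i=n}\frac{q^{\|j\|^2/2}}{(q)_{j_1}\cdots(q)_{j_c}}=Z(V,\phi)\,\frac{\theta_\kappa}{(q)_\infty^c}.$$

On the left-hand side, integrate along $F\mapsto W=F^{\vee\vee}$. The lattice $W$ is locally free and admissible. The fibre over $W$ consists of the $\hat\phi$-stable subsheaves whose quotient has finite length and is supported on $C$. The theorem now follows from \eqref{eq:delta} and \eqref{eq:eulerproduct}.
\end{proof}

\subsection{Cyclic covers}

We apply Theorem~\ref{thm:blowup} to the graded module of a tuple $\bD$. Its graded pieces have rank one, so the locally free lattices are exactly those in \eqref{eq:split}. In the basis $u^{k_i}e_i$, the endomorphism $\hat\phi$ is the one defined by the tuple $\bD^k$ with
\begin{equation}\label{eq:Dk}
D_i^k=\pi^*D_i+(1+k_i-k_{i+1})C.
\end{equation}
The lattice is admissible if and only if all $D^k_i$ are effective. Hence
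\begin{equation}\label{eq:recursion0}
\frac{\theta_\kappa}{(q)_\infty^c}\,Z(\bD,o)=\sum_k q^{\|k\|^2/2}\prod_{P\in C}Z(\bD^k,P)^{d\chi},
\end{equation}
where $k$ runs over the finite set of vectors with $\sum k_i=\kappa$ and $\bD^k$ effective.

We next find a normalisation which absorbs the powers of $q$ in \eqref{eq:recursion0}. For an analytic branch $B$ of $D=\sum D_i$ at $o$, let $\delta_B$ be its delta invariant and $a_{B,i}$ its coefficient in $D_i$. Put $m_B=\sum_ia_{B,i}$. Choose $\xi_B\in\R^c$ with $\xi_{B,i}-\xi_{B,i+1}=a_{B,i}-m_B/c$ for all $i$.

\begin{definition}\label{def:eps}
We put $\cZ(\bD,o)=q^{\epsilon(\bD,o)}Z(\bD,o)$, where
\begin{align*}
\epsilon(\bD,o)=-\frac c{24}&+\sum_B\frac{\|\xi_B\|^2}{2(c+m_B)}\Big(c(1-2\delta_B)+\sum_{B'\neq B}m_{B'}\,B\cdot B'\Big)\\
&-\sum_{\{B,B'\}}(\xi_B,\xi_{B'})\,B\cdot B'.
\end{align*}
The last sum runs over unordered pairs of distinct branches.
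\end{definition}

\begin{lemma}\label{lem:eps}
The exponent $\epsilon$ has the following properties.
\begin{enumerate}
\item In the situation of Proposition~\ref{prop:nc}, we have $\cZ(\bD,o)=\ch_{\ba,\bb}$.
\item For a cover \eqref{eq:cover}, we have $\epsilon(\bD_g,o)=-(\mu+1)/24$.
\item If $\bD^k$ is effective, then $\int_{C}\epsilon(\bD^k,P)\,d\chi=\epsilon(\bD,o)-\frac c{24}+\frac12\|k\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\xi,\xi'$ be the vectors of the two coordinate axes. Then $\epsilon+c/24=\|p'\xi-p\xi'\|^2/2pp'$. The vectors $p'\xi-p\xi'$ and $p'\lambda-p\nu$ have the same consecutive differences, hence the same norm.

(2) Here $m_B=1$, and all $\xi_B$ can be taken equal, with $\|\xi_B\|^2=(c^2-1)/12c$. Therefore
$$\epsilon=-\frac c{24}+\frac{c-1}{24}\Big(\sum_B(1-2\delta_B)-2\sum_{\{B,B'\}}B\cdot B'\Big).$$
By Milnor's formula the bracket equals $1-\mu_g$, where $\mu_g$ is the Milnor number of $g$. Now use $\mu=(c-1)\mu_g$.

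(3) Let $r_B$ be the multiplicity of the branch $B$ at $o$, and put $r=\sum m_Br_B$ and $\xi=\sum r_B\xi_B$. The strict transforms satisfy
$$\hat B\cdot C=r_B,\qquad \hat B\cdot\hat B'=B\cdot B'-r_Br_{B'},\qquad 2\delta_{\hat B}=2\delta_B-r_B(r_B-1).$$
By \eqref{eq:Dk}, we have $m_C=r+c$ and may take $\xi_C=\xi+k$. We compare the integral with $\epsilon(\bD,o)$ term by term. The constant changes by $-c/24$, since $\chi(C)=2$. The bracket attached to $C$ integrates to $2c+r=c+m_C$, so $C$ contributes $\frac12\|\xi_C\|^2$. The bracket attached to $B$ increases by
$$cr_B(r_B-1)-r_B(r-m_Br_B)+(r+c)r_B=(c+m_B)r_B^2,$$
which contributes $\frac12r_B^2\|\xi_B\|^2$. The last term of Definition~\ref{def:eps} changes by $\sum_{\{B,B'\}}r_Br_{B'}(\xi_B,\xi_{B'})-(\xi,\xi_C)$. Apart from the constant, the total change is thus
$$\tfrac12\|\xi_C\|^2+\tfrac12\|\xi\|^2-(\xi,\xi_C)=\tfrac12\|k\|^2,$$
as claimed.
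\end{proof}

By Lemma~\ref{lem:eps}(3), formula \eqref{eq:recursion0} becomes
\begin{equation}\label{eq:recursion}
\frac{\theta_\kappa}{\eta^c}\,\cZ(\bD,o)=\sum_k\prod_{P\in C}\cZ(\bD^k,P)^{d\chi}.
\end{equation}
When $D$ already has normal crossings, this is a bilinear character identity of the kind studied in \cite{BFL}.

Now let $\tilde\pi\colon\tilde S\to S$ be a composition of $n\geq1$ point blow-ups over $o$, such that the exceptional curves and the strict transform of $D$ have normal crossings. Let $K$ be the relative canonical divisor. The \emph{resolution graph} has a vertex $E$ for each exceptional curve and each branch of the strict transform, and an edge for each intersection point. Write $\val(E)$ for the valency of $E$. A \emph{labelling} is a tuple $(L_1,\dots,L_c)$ of integral divisors supported on $\tilde\pi^{-1}(o)$ such that $\sum L_i=0$ and all the divisors
$$\tilde D_i=\tilde\pi^*D_i+K+L_i-L_{i+1}$$
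are effective. It assigns to each vertex $E$ the vector $\ba_E\in\N^c$ of coefficients of $E$ in the $\tilde D_i$.

\begin{theorem}\label{thm:graph}
There are finitely many labellings, and
$$\Big(\frac{\theta_0}{\eta^c}\Big)^n\cZ(\bD,o)=\sum_{\rm labellings}\ \prod_{{\rm edges}\ EE'}\ch_{\ba_E,\ba_{E'}}\prod_{E\ {\rm exceptional}}(\ch_{\ba_E,0})^{2-\val(E)}.$$
\end{theorem}
\begin{proof}
Apply \eqref{eq:recursion} with $\kappa=0$ at each of the $n$ centres in turn. The total transforms of the $n$ exceptional curves form a basis of the divisors supported on $\tilde\pi^{-1}(o)$. The successive vectors $k$ are the coordinates of $(L_i)$ in this basis. Effectivity on $\tilde S$ implies effectivity at every earlier stage, by push-forward. We thus get a finite sum over all labellings of $\prod_{P\in\tilde\pi^{-1}(o)}\cZ(\tilde\bD,P)^{d\chi}$, and each factor is given by Lemma~\ref{lem:eps}(1).
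\end{proof}

By \eqref{eq:inv} and Lemma~\ref{lem:eps}(2), the case $\bD=\bD_g$ is the formula of Theorem~\ref{thm:intro2}. The minimal resolution graph of $g$, together with the coefficients of $K$ and of the total transform, is determined by the embedded link of $g$. This gives the last assertion of that theorem.

\subsection{Modularity}

\begin{theorem}\label{thm:modular}
For every tuple $\bD$, the series $Z(\bD,o)$ converges for $|q|<1$, and $\cZ(\bD,o)$ is a weakly holomorphic modular form of weight $-1/2$.
\end{theorem}
\begin{proof}
We use induction on the number of blow-ups needed to give $D$ normal crossings over $o$. The base case is Lemma~\ref{lem:eps}(1). Otherwise, let $\Sigma\subset C$ be the intersection of $C$ with the strict transform of $D$. Each term on the right of \eqref{eq:recursion} has the form
$$(\ch_{\ba,0})^{2-|\Sigma|}\prod_{P\in\Sigma}\cZ(\bD^k,P).$$
The divisor $\sum_iD^k_i$ has the same support as $\pi^*D$, so the induction hypothesis applies at each $P\in\Sigma$. By \eqref{eq:macdonald}, $\ch_{\ba,0}$ does not vanish on $\HH$. The right-hand side of \eqref{eq:recursion} is therefore a weakly holomorphic modular form of weight $-1$, for every $\kappa$.

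Since $\theta_0/\eta^c$ has weight $-1/2$, the case $\kappa=0$ shows that $Z(\bD,o)$ converges near $q=0$, and that $\eta\,\cZ(\bD,o)$ extends to a meromorphic modular function for a congruence subgroup. Using all $\kappa$ and Lemma~\ref{lem:theta}, we see that it has no poles on $\HH$.
\end{proof}

\begin{corollary}\label{cor:wh}
Let $X$ be a cover \eqref{eq:cover}, where $g$ is homogeneous of degree $d$ for positive integer weights $w_1,w_2$, and $\gcd(c,d)=1$. Then $Z_X=Z_X^{\rm inv}$. Hence $q^{-(\mu+1)/24}Z_X$ is given by Theorem~\ref{thm:graph}, and is a weakly holomorphic modular form of weight $-1/2$.
\end{corollary}
\begin{proof}
Let $\C^\times$ act on $X$ with weights $(cw_1,cw_2,d)$. As $\gcd(c,d)=1$, its subgroup $\mu_c$ acts as the deck group. So $\Hilb_o^n(X)$ and its $\mu_c$-fixed locus have the same $\C^\times$-fixed locus, and therefore the same Euler characteristic.
\end{proof}

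Stratifying by support and using G\"ottsche's formula on the smooth locus, we deduce a global statement.

\begin{corollary}
Let $Y$ be a quasi-projective surface whose singularities are analytically isomorphic to ones in Corollary~\ref{cor:wh}, and let $\mu_Y$ be the sum of their Milnor numbers. Then
$$q^{-(\chi(Y)+\mu_Y)/24}\sum_{n\geq0}\chi\big(\Hilb^n(Y)\big)q^n$$
is a weakly holomorphic modular form of weight $-\chi(Y)/2$.
\end{corollary}

\begin{example}
Let $c=2$, and let $g$ be a binary form of odd degree $d$ with distinct roots. One blow-up suffices. Put $p=d+4$ and
$$\Theta_{r,s}=\sum_{n\in\Z}\big(q^{(2prn+p-rs)^2/4pr}-q^{(2prn+p+rs)^2/4pr}\big).$$
Then
$$q^{-((d-1)^2+1)/24}Z_X=\frac1{\eta^2\,\theta_0}\sum_{0<s<p,\ s\ {\rm even}}\frac{\Theta_{3,s}^{\,d}}{\Theta_{2,s}^{\,d-2}}.$$
For $d=3$, which is type $D_4$, we get $Z_X=1+q+3q^2+5q^3+11q^4+\cdots$. The first non-rational case is $d=5$, where
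$$Z_X=1+q+3q^2+5q^3+10q^4+16q^5+32q^6+\cdots.$$
\end{example}

\subsection{Growth for Brieskorn singularities}

For a function $F(q)$ which is positive on $(0,1)$, put $\Gamma(F)=\lim_{t\to0^+}6\pi^{-2}\,t\log F(e^{-t})$. Thus a smooth point has $\Gamma(Z_X)=1$.

\begin{corollary}\label{cor:growth}
Let $X=\{x^a+y^b+z^c=0\}$ with $a,b,c\geq2$ pairwise coprime. Then
$$\Gamma(Z_X)=1+\frac{(a-1)(b-1)(c-1)}{ab+bc+ca}.$$
\end{corollary}
\begin{proof}
Apply Poisson summation in Definition~\ref{def:ch}. The alternating sum over $S_c$ removes the singular weights of $A_{c-1}$. The shortest regular weights form the orbit of the Weyl vector, of squared norm $c(c^2-1)/12$. Their total coefficient is a nonzero multiple of
$$\prod_{i<j}\sin\frac{\pi(\lambda_i-\lambda_j)}{p}\,\sin\frac{\pi(\nu_i-\nu_j)}{p'}\neq0.$$
Hence $\Gamma(\ch_{\ba,\bb})=c-c(c^2-1)/pp'$, while $\Gamma(\theta_0/\eta^c)=c$. The terms in Theorem~\ref{thm:graph} are positive on $(0,1)$ by Proposition~\ref{prop:nc}. They all have the same growth, because $p_E=c+\sum_ia_{E,i}$ is independent of the labelling. Since $\chi(\tilde\pi^{-1}(o))=n+1$, we get
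$$\Gamma(Z_X)=c-c(c^2-1)\Big(\sum_{{\rm edges}\ EE'}\frac1{p_Ep_{E'}}+\sum_{E\ {\rm exceptional}}\frac{2-\val(E)}{c\,p_E}\Big).$$

The minimal embedded resolution of $x^a+y^b$ is toric. The curve with primitive ray $v$ has $p(v)=\min(av_1,bv_2)+c(v_1+v_2)$. The strict transform has $p=c+1$ and meets the curve with ray $(b,a)$, which has $p=e:=ab+bc+ca$. The terms of the two ends of the exceptional chain in the second sum can be viewed as edges to the axes, which have $p=c$. For adjacent rays we have $1/p(v)p(v')=\det\big(v/p(v),v'/p(v')\big)$, and these determinants telescope on each cone where $p$ is linear. The bracket therefore equals
$$\frac a{ce}+\frac b{ce}+\frac1{(c+1)e}-\frac1{ce},$$
which gives $\Gamma(Z_X)=(abc+a+b+c-1)/e$.
\end{proof}

\begin{remark}
The answer is symmetric in $a,b,c$, as it must be, although the computation is not. For $(2,3,5)$ it is $1+8/31$. This agrees with the formula of \cite{GNS1,Nak} in type $E_8$, where $31$ appears as the Coxeter number plus one.
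\end{remark}

\section{Type \texorpdfstring{$\widetilde E_7$}{E7}: combinatorics and the failure of modularity}\label{sec:E7}

In this section $X=\{z^2=g(x,y)\}$, where $g$ is a binary quartic form with distinct roots. The argument of Corollary~\ref{cor:wh} is not available here. We therefore apply Theorem~\ref{thm:blowup}, with $\kappa=0$, to the \emph{ungraded} Higgs module $V=R\oplus Rz$ with $\phi=z$, for which $Z(V,\phi)=Z_X$.

\subsection{Torus fixed lattices}

Let $\C^\times$ act on $X$ with weights $(1,1,2)$. The integrand in Theorem~\ref{thm:blowup} is invariant, so only the fixed lattices contribute. Let $\varpi\colon E\to C=\PP^1$ be the double cover by the elliptic curve $E=\Proj\C[X]$, and put $\cV=\varpi_*\cO_E=\cO\oplus\cO(-2)$. Multiplication by $z$ is a map $\cV\to\cV(2)$.

\begin{lemma}\label{lem:fixed}
The fixed locally free admissible lattices with $\kappa=0$ are as follows.
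\begin{enumerate}
\item There is one lattice $W_*$ locally generated by $u\cV$. It has $\Delta(W_*)=1$.
\item For each $n\geq0$ and each divisor $G\in|\varpi^*\cO(n)|$ containing no fibre of $\varpi$, there is a lattice $W_G$ locally generated by $\cN$ and $u^2\cV$. Here $\cN\cong\cO(-n)$ is the line subbundle of $\cV$ defined by $G$. It has $\Delta(W_G)=\deg G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend lattices to the blow-up of $\C^2$, which is the total space of $\cO_C(-1)$. The weight decomposition of $\pi^*V(*C)$ is $\bigoplus_{k\in\Z}\cV(k)$. A fixed lattice has the form $W=\bigoplus_k W_k(k)$ for an increasing filtration $W_k$ of $\cV$, equal to $0$ for $k\ll0$ and to $\cV$ for $k\gg0$. It is locally free exactly when the $W_k$ are subbundles.

Let the rank of $W_k$ jump at $k=a$ and $k=b$, with $a\leq b$. The lattice $\pi^*V$ has $(a,b)=(0,2)$ and $W_0=W_1=\cO$, so in general $\kappa=a+b-2$. Admissibility means $zW_k\subseteq W_{k+3}(2)$ for all $k$. As $g$ is not a square, no line subbundle of $\cV$ is preserved by $z$, so admissibility is equivalent to $b-a\leq3$. For $\kappa=0$ this leaves $(a,b)=(1,1)$ and $(a,b)=(0,2)$, the latter with an arbitrary line subbundle $\cN=W_0=W_1$. A nonzero map $\cO(-n)\to\cV$ is a section of $\varpi^*\cO(n)$, and it is a subbundle exactly when its divisor contains no fibre.

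To find $\Delta$, compare $M_j=\bigoplus_kH^0(W_k(k+j))$, for $j\gg0$, with the corresponding module of $\pi^*V$, which has $\Delta=0$. Only the summands $k=0,1$ differ. Their total dimension is $2j+3$ for $\pi^*V$, $2j+2$ for $W_*$, and $2j+3-2n$ for $W_G$.
\end{proof}

\subsection{Combinatorics of the local factors}

Near $P\in C$ we have $\hat\phi=u^3\zeta$, where $\zeta^2$ is a dehomogenisation of $g$. Put
$$\Omega(y)=\prod_{k\geq1\ {\rm odd}}\frac1{1-q^ky}.$$

Suppose first that $P$ is a branch point of $\varpi$, and use $v=\zeta^2$ as a coordinate. The multiplicity of $G$ over $P$ is $0$ or $1$. After multiplying by a unit of $\cO_E$, which commutes with $\hat\phi$, the lattice $W_G$ has basis $(1,u^2\zeta)$ or $(u^2,\zeta)$, respectively. The lattice $W_*$ has basis $(u,u\zeta)$. In these bases $\hat\phi$ is the cyclic endomorphism with
$$(g_1,g_2)=(u^{s-1},u^{7-s}v),$$
where $s=2$, $6$ and $4$, respectively. Denote the corresponding local series by $B_s$.

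\begin{lemma}\label{lem:branch}
We have
$$B_4=\frac{(q^4)_\infty}{(q)_\infty^2},\qquad B_2+yqB_6=\frac{(q^2)_\infty^2}{(q)_\infty^2(q^4)_\infty}\,\Omega(y)\quad\text{for }y=\pm1.$$
\end{lemma}
\begin{proof}
Let $\C^\times$ act on $u,v,\zeta$ with weights $0,2,1$. Its fixed submodules are $\Z/2$-graded, so the graded and ungraded series agree. Proposition~\ref{prop:nc} with $(p,p')=(8,3)$ gives
$$(q)_\infty^2B_s=\sum_{n\in\Z}\big(q^{24n^2+(8-3s)n}-q^{24n^2+(8+3s)n+s}\big).$$
Compare this with $(q)_\infty=\sum_j(-1)^jq^{j(3j+1)/2}$. For $s=4$ we get $(q^4)_\infty$. The terms $j=4n,4n+1$ give $(q)_\infty^2B_2$, which is even in $q$. The terms $j=4n-1,4n+2$ give $-q(q)_\infty^2B_6$, which is odd in $q$. Hence
$$(q)_\infty^2(B_2+yqB_6)=(q^2)_\infty\prod_{k\ {\rm odd}}(1+yq^k).$$
It remains to use $\prod_{k\ {\rm odd}}(1-q^{2k})=(q^2)_\infty/(q^4)_\infty$.
\end{proof}

Now suppose that $P$ is not a branch point, and let $v$ be a coordinate on $C$ at $P$. After completion, $\cV$ has an eigenbasis $e_1,e_2$ for $\zeta$. Stability under $\hat\phi$ is equivalent to stability under $u^3{\rm pr}$, where ${\rm pr}(e_1)=e_1$ and ${\rm pr}(e_2)=0$. For $W_*$, localising with respect to the torus scaling $u,v,e_1,e_2$ gives the local series $1/(q)_\infty^2$. For $W_G$, we may assume that $G$ has multiplicities $(m,0)$ at the two points over $P$. After rescaling the $e_i$, the lattice has basis
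$$v^me_1+e_2,\qquad u^2e_1.$$
Denote its local series by $A_m$.

\begin{lemma}\label{lem:split}
For $m\geq0$, we have
$$A_m=\frac1{(q)_\infty^2}\sum_{k\geq0}(-1)^kq^{k(k+1)+2km},\qquad q^mA_m=\frac{(q^2)_\infty^2}{(q)_\infty^2}\,[y^m]\,\Omega(y)\Omega(y^{-1}).$$
\end{lemma}
\begin{proof}
\emph{Step 1: localisation.} Give $u,v,e_1,e_2$ the bidegrees $(1,0)$, $(0,1)$, $(0,0)$, $(0,m)$. Multiplication by monomials identifies all bigraded pieces of $\C[u^{\pm1},v^{\pm1}]\langle e_1,e_2\rangle$ with one space $\C^2$. The piece $W_x$ of our lattice at a cell $x$ is spanned by a line $l$ if $x\in(0,m)+\N^2$, together with a line $l'$ if $x\in(2,0)+\N^2$. The line $l'$ is ${\rm pr}$-invariant and $l$ is not.

A stable submodule fixed by $(\C^\times)^2$ is an increasing family of subspaces $F_x\subseteq W_x$, with equality for almost all $x$, such that ${\rm pr}(F_x)\subseteq F_{x+(3,0)}$. Fix the dimension function $x\mapsto\dim F_x$. The cells of dimension one split into edge-connected components, and $F_x$ is constant on each. Stability says exactly that the line of a component is ${\rm pr}$-invariant if the component is \emph{wide}, meaning that it contains four consecutive cells of a row.

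One component $K$ is unbounded upwards, and carries $l$. So there is no such family if $K$ is wide. Suppose that $K$ is not wide. If $m>0$, a different component is unbounded to the right, and carries $l'$. All other components are finite and lie in the region where $W_x=\C^2$. The line of a finite component ranges over two points if it is wide, and over $\PP^1$ otherwise. In both cases it contributes a factor $2$ to the Euler characteristic.

Now let $\gamma,\gamma'$ be paths with apexes $(0,m)$ and $(2,0)$, and let $J,J'$ be the sets of cells above them. Writing our dimension function as $1_J+1_{J'}$ amounts to assigning each finite component to $J$ or to $J'$. This again gives a factor $2$ for each. Thus $A_m$ enumerates, by total size, the pairs $(\gamma,\gamma')$ for which the component $K$ of $J\setminus J'$ that is unbounded upwards is not wide.

\emph{Step 2: a first meeting condition.} The path $\gamma'$ starts between the disjoint paths $\gamma$ and $\gamma+(4,1)$. It must meet one of them, since they end on adjacent horizontal lines. We claim that $K$ is not wide if and only if $\gamma'$ meets $\gamma$ first.

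Let $\alpha_j,\alpha'_j\in\Z\cup\{\infty\}$ be the abscissae of the first cells of $J,J'$ in row $j$. At height $j$, the paths $\gamma$, $\gamma'$ and $\gamma+(4,1)$ occupy the intervals
$$[\alpha_j,\alpha_{j-1}],\qquad[\alpha_j',\alpha'_{j-1}],\qquad[\alpha_{j-1}+4,\alpha_{j-2}+4].$$
Descend from $j\gg0$. Suppose that there is no meeting above height $j$, and that row $j$ of $K$ is $[\alpha_j,\alpha'_j)$, of length $1$, $2$ or $3$. If $\alpha'_j\leq\alpha_{j-1}$, then $K$ ends with this row, and $\gamma'$ meets $\gamma$ on arriving at height $j$. Otherwise $K$ continues with the row $[\alpha_{j-1},\alpha'_{j-1})$. In that case $\gamma'$ misses $\gamma$ at height $j$, and it meets $\gamma+(4,1)$ there exactly when the new row has at least four cells. This proves the claim.

\emph{Step 3: reflection.} For every $m\in\Z$, let $A_m$ and $A'_m$ enumerate the pairs in which $\gamma'$ first meets $\gamma$ and $\gamma+(4,1)$, respectively. Then $A_m+A'_m=1/(q)_\infty^2$. Exchange tails at the first meeting vertex, working on the cylinder $\Z^2/\Z(4,1)$ as in Proposition~\ref{prop:nc}. This operation does not move the first meeting, so it is an involution.

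In the first case the apexes become $(0,0)$ and $(2,m)$. By Lemma~\ref{lem:swap}, the total size grows by $2m$. In the second case the apexes $(4,m+1)$ and $(2,0)$ become $(4,0)$ and $(2,m+1)$, and the total size drops by $2m+2$. After a vertical translation, we find
$$A_{-m}=q^{2m}A_m,\qquad A'_m=q^{2m+2}A'_{-m-2}.$$
Combining the three relations gives
$$A_m=\frac{1-q^{2m+2}}{(q)_\infty^2}+q^{4m+6}A_{m+2},$$
and iteration proves the first formula of the lemma.

The second formula follows from the classical partial fraction expansion (see \cite{And})
$$(q^2)_\infty^2\,\Omega(y)\Omega(y^{-1})=\sum_{k\in\Z}\frac{(-1)^kq^{k(k+1)}}{1-q^{2k+1}y}.$$
Indeed, for $|q|<|y|<|q|^{-1}$ the terms with $k<0$ contain only negative powers of $y$.
\end{proof}

\subsection{Summation over divisors}

\begin{theorem}\label{thm:E7}
We have
$$Z_X=\frac{1}{(q^2)_\infty(q^4)_\infty^2}\Big(1+\sum_{k\geq1\ {\rm odd}}\ \sum_{r\geq1}rq^{kr}\Big).$$
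\end{theorem}
\begin{proof}
By Theorem~\ref{thm:blowup} and Lemma~\ref{lem:fixed}, we have $\theta_0Z_X/(q)_\infty^2=T_*+T$, where $T_*$ is the contribution of $W_*$ and $T$ is that of all the $W_G$. The complement of the four branch points in $C$ has Euler characteristic $-2$, so
$$T_*=q\,(q)_\infty^4B_4^4=q\,\frac{(q^4)_\infty^4}{(q)_\infty^4}.$$

To compute $T$, let $\mathcal G$ be the set of sequences $(G_1,G_3,G_5,\dots)$ of effective divisors on $E$, almost all zero, such that $\cO_E(\sum G_k)$ is a pull-back from $C$. Give such a sequence the weight $w=\sum k\deg G_k$. Removing as many fibres of $\varpi$ as possible from $\sum G_k$ maps $\mathcal G$ to the set of divisors $G$ of Lemma~\ref{lem:fixed}.

The fibre of this map over $G$ is described by local conditions on $C$. At a non-branch point, the difference of the two multiplicities of $\sum G_k$ is prescribed to be $m$, so the local series is $[y^m]\Omega(y)\Omega(y^{-1})$. At a branch point, the parity of the multiplicity is prescribed, so the local series is $\frac12(\Omega(1)\pm\Omega(-1))$. By Lemmas~\ref{lem:branch} and~\ref{lem:split}, these are the series $q^mA_m$, $B_2$ and $qB_6$, up to factors independent of $G$. The extra powers of $q$ multiply to $q^{\deg G}=q^{\Delta(W_G)}$. Hence \eqref{eq:eulerproduct} gives
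$$T=\Big(\frac{(q^2)_\infty^2}{(q)_\infty^2}\Big)^{-2}\Big(\frac{(q^2)_\infty^2}{(q)_\infty^2(q^4)_\infty}\Big)^4\int_{\mathcal G}q^w=\frac{(q^2)_\infty^4}{(q)_\infty^4(q^4)_\infty^4}\int_{\mathcal G}q^w.$$

Fix the degrees $r_k=\deg G_k$, which must have even sum, and suppose that exactly $j$ of them are nonzero. For $j\geq1$, the Abel--Jacobi maps exhibit the corresponding part of $\mathcal G$ as a bundle over $E^{j-1}$ with fibre $\prod_{r_k>0}\PP^{r_k-1}$. Its Euler characteristic is $0$ if $j\geq2$, and equals the unique nonzero degree if $j=1$. Therefore
$$\int_{\mathcal G}q^w=1+\sum_{k\ {\rm odd}}\ \sum_{r\ {\rm even}}rq^{kr}.$$
The theorem now follows from the identities of Jacobi and Legendre,
$$\theta_0=\sum_{n\in\Z}q^{n^2}=\frac{(q^2)_\infty^5}{(q)_\infty^2(q^4)_\infty^2},\qquad q\,\frac{(q^4)_\infty^8}{(q^2)_\infty^4}=\sum_{k\ {\rm odd}}\ \sum_{r\ {\rm odd}}rq^{kr},$$
the second of which shows that $T_*$ supplies the terms with $r$ odd.
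\end{proof}

The expansion begins $Z_X=1+q+3q^2+5q^3+10q^4+14q^5+21q^6+\cdots$.

\begin{corollary}\label{cor:notmodular}
There is no $\alpha\in\R$ such that $q^\alpha Z_X$ is a meromorphic modular form, of any real weight and multiplier system, for a subgroup of finite index in ${\rm SL}(2,\Z)$. The same holds for $\sum_n\chi(\Hilb^n(Y))q^n$, for any quasi-projective surface $Y$ whose only singular point is analytically isomorphic to $(X,o)$.
\end{corollary}
\begin{proof}
Up to a power of $q$, both series are eta quotients times
$$\Lambda(q)=1+\sum_{n\geq1}\sigma_1(n)(q^n-q^{2n}).$$
So it suffices to show that no $q^\alpha\Lambda$ is modular. Put $q=e^{-t}$ and let $t\to0^+$. If $q^\alpha\Lambda$ were modular, its expansion at the cusp $0$ would give
$$e^{-\alpha t}\Lambda(e^{-t})=c_0\,t^{-w}e^{c_1/t}\big(1+O(e^{-\varepsilon/t})\big)$$
for some constants $c_0\neq0$, $c_1$, $w$ and $\varepsilon>0$. On the other hand, the transformation law of the Eisenstein series $E_2$ gives
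$$\sum_{n\geq1}\sigma_1(n)e^{-nt}=\frac{\pi^2}{6t^2}-\frac1{2t}+\frac1{24}+O(e^{-1/t}),$$
so that
$$t^2\Lambda(e^{-t})=\frac{\pi^2}8-\frac t4+t^2+O(e^{-1/2t}).$$
This forces $c_1=0$ and $w=2$. Then $\pi^2/8-t/4+t^2$ would have the same Taylor series as $c_0e^{\alpha t}$, which is impossible.
\end{proof}

\begin{remark}
Computations in low degree suggest that all three simple elliptic singularities $x^a+y^b+z^c=0$, with $(a,b,c)=(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, satisfy
$$Z_X=\frac1{(q^a)_\infty(q^b)_\infty(q^c)_\infty}\Big(1+\sum_{\gcd(k,abc)=1}\frac{q^k}{(1-q^k)^2}\Big).$$
We have proved this only for $(2,4,4)$. It is also natural to ask whether Theorem~\ref{thm:intro1} extends to every weighted homogeneous hypersurface singularity whose link is a rational homology sphere.
\end{remark}

\end{document}
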